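\documentclass[12pt,a4paper,leqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb,mathrsfs}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\Hs}{\mathcal{H}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\Tr}{tr}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{q}[theorem]{Question}

\numberwithin{equation}{section}
\numberwithin{theorem}{section}

\title[Two-weight testing for holomorphic functions]{A two-weight testing theorem for holomorphic functions in the plane}
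\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\mu$ and $\nu$ be arbitrary measures in the complex plane. We show that the best constant in
$$
\|f\|_{L^2(\nu)}\le \N\|f\|_{L^2(\mu)},
$$
for polynomials $f$ of degree less than $n$, is determined by a local testing condition up to a factor $C\log^* n$, where $\log^*$ is the iterated logarithm. The test functions are linear combinations of a fixed number of reproducing kernels, cut off to a rectangle. A corresponding result holds for Bergman and Fock spaces with general weights.
\end{abstract}

\maketitle

\section{Introduction}

The two-weight inequality for the Hilbert transform is by now well understood. Lacey, Sawyer, Shen and Uriarte-Tuero \cite{Lacey,LSSU} characterised its $L^2$ case by testing conditions, and Hyt\"onen \cite{Hyt} allowed common point masses. Hyt\"onen and Vuorinen \cite{HV} conjectured an $L^p$ characterisation. This has just been confirmed by Li, Sawyer, Shen and Wick \cite{LSSW}, following the $L^2$ theorem of Li, Shen, Volberg and Wick \cite{LSVW} for the Riesz transforms. In these results the measures are arbitrary, but the kernel is explicit and smooth off the diagonal. Here we take up a two-weight problem in which the kernel, too, is produced by an arbitrary measure.

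The problem is to estimate the smallest constant $\N$ such that
\begin{equation}\label{question}
\|f\|_{L^2(\nu)}\le \N\|f\|_{L^2(\mu)}
\end{equation}
for all holomorphic $f$, or for all polynomials of degree less than $n$. It contains the two-weight $L^2$ problem for the Hilbert and Cauchy transforms. Indeed, let $\sigma=\sum_{j=1}^n\sigma_j\delta_{y_j}$, let $\omega$ have no mass at the points $y_j$, and put $p(z)=\prod_j(z-y_j)$. The polynomials of degree less than $n$ are the functions $p(z)\int h(y)(z-y)^{-1}\ud\sigma(y)$. With $\mu=\sum_j\sigma_j^{-1}|p'(y_j)|^{-2}\delta_{y_j}$ and $\nu=|p|^{-2}\omega$, the constant $\N$ is therefore the norm of the Cauchy transform from $L^2(\sigma)$ to $L^2(\omega)$.

Other choices of $\mu$ turn \eqref{question} into the Carleson measure problem for Hardy, Bergman, Fock or model spaces, and a discrete $\mu$ with more than $n$ atoms gives a sampling inequality. Many such cases have been solved: see \cite{Carleson} for the Hardy space, \cite{Luecking,PR} for Bergman spaces with standard and radial doubling weights, and \cite{LSSUW} for model spaces. Nakazi and Yamada \cite{NY} studied \eqref{question} for general pairs of measures in the disc, and obtained a criterion when one of them has a density of $A_2$ type. We know of no comparable result in the literature without a structural assumption on the measures. It is not enough to test \eqref{question} on reproducing kernels, as Nazarov and Volberg \cite{NV} showed for model spaces. We prove that a dual, localised test, in the manner of a $T1$ theorem, works for every pair of measures, at the cost of an iterated logarithm.

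To state this precisely, let $\Hs\subset L^2(\mu)$ be one of the following spaces of functions on a set $\Omega\subset\C$.
\begin{itemize}
\item[(P)] $\Omega=\C$, and $\Hs$ consists of the polynomials of degree less than $n$. Here $\mu$ is any Borel measure for which they are square integrable and whose support has at least $n$ points.
\item[(B)] $\Omega$ is any open set, and $\Hs$ consists of the holomorphic functions in $L^2(\mu)$. Here $\mu$ has a density with respect to area that is locally integrable and locally bounded away from zero.
\end{itemize}
Let $K(x,y)=K_y(x)$ be the reproducing kernel of $\Hs$, and let $\nu$ be a locally finite Borel measure on $\Omega$. From now on $\N$ is the smallest constant such that \eqref{question} holds for $f\in\Hs$.

A \emph{rectangle} is a product of two bounded intervals, which may be degenerate. Given an integer $r$, let $\T$ be the smallest constant such that
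\begin{equation}\label{testing}
\iint_{R\times R}K(x,y)F(y)\overline{F(x)}\ud\nu(y)\ud\nu(x)\le\T^2\int_R|F|^2\ud\nu
\end{equation}
for all rectangles $R$ with $\int_RK(y,y)\ud\nu(y)<\infty$ and all
$$
F=c_1K_{a_1}+\dots+c_rK_{a_r},\qquad c_i\in\C,\quad a_i\in\Omega.
$$
For given $R$ and $a_1,\dots,a_r$, this is an inequality between two $r\times r$ matrices. Finally, put $\log^*x=1$ for $0\le x\le2$, and $\log^*x=1+\log^*(\log_2x)$ for $x>2$. Thus $\log^*x\le5$ for $x\le2^{65536}$.

\begin{theorem}\label{thm:main}
There are absolute constants $r$ and $C$ with the following property. Let $\Hs$ be as in \textup{(P)} or \textup{(B)}, and suppose that $t:=\int K(y,y)\ud\nu(y)$ is finite and non-zero. Then
$$
\T\le\N\le C\log^*(t/\N^2)\,\T.
$$
In case \textup{(P)} we have $t\le n\N^2$, and hence $\T\le\N\le C(\log^*n)\,\T$.
\end{theorem}

In case (P), finiteness of $t$ only says that $\Hs\subset L^2(\nu)$. In case (B), measures with $t=\infty$ are covered by the next statement. It applies to every simply connected domain after a conformal mapping.

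\begin{cor}\label{cor}
In case \textup{(B)}, let $\Omega$ be the plane or the square $(-1,1)^2$, and suppose that $0<\T<\infty$. Let $R_z$ be the smallest closed axis-parallel square centred at $0$ that contains $z$, and put $t(z)=\int_{R_z}K(y,y)\ud\nu(y)$. Then
$$
\int\frac{|f(z)|^2}{\big(\log^*(t(z)/\T^2)\big)^4}\ud\nu(z)\le C\T^2\|f\|_{L^2(\mu)}^2,\qquad f\in\Hs.
$$
\end{cor}

We do not know whether the iterated logarithm can be removed, so Theorem \ref{thm:main} falls short of an exact characterisation by this factor. For the Hilbert transform and for model spaces, the theorems quoted above have no such loss.

The first difficulty is that no size or smoothness estimates for $K$ are available. Section \ref{kernel} provides two substitutes, valid for every $\mu$. One is a local Hilbert--Schmidt bound, which comes from a version on the Riemann sphere of the Berger--Shaw inequality \cite{BS}. The other says that on any square, all kernels $K_y$ with distant $y$ are close to one space of dimension $r$. Section \ref{embedding} contains a Carleson embedding theorem for approximations of this kind. In Section \ref{proof} we use it to reduce an estimate over $N$ scales to one over about $\log N$ scales, at the additive cost of one testing constant. Iteration then gives the theorem. The use of random grids there is due to Nazarov, Treil and Volberg \cite{NTV}. Finite-dimensional spaces of test functions are also combined with a matrix Carleson embedding in \cite{LSVW}, where the spaces consist of polynomials. Some open problems are collected in Section \ref{discussion}.

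We write $\alpha\lesssim\beta$ if $\alpha\le C\beta$ with an absolute constant $C$, and indicate any other dependence by a subscript.

\section{Estimates for the reproducing kernel}\label{kernel}

Assume the hypotheses of Theorem \ref{thm:main}. Let $\iota\colon\Hs\to L^2(\nu)$ be the embedding and $T=\iota\iota^*$, so that
$$
Tg(x)=\int K(x,y)g(y)\ud\nu(y),\qquad T\ge0,\qquad\|T\|=\N^2,\qquad\Tr T=t.
$$
The left side of \eqref{testing} is $\la T1_RF,1_RF\ra$. Hence $\T\le\N$, and in case (P) also $t\le n\N^2$. After multiplying $\nu$ by a constant, \emph{we assume that $\N=1$, and we fix $\tau\in(0,1]$ with $\T^2\le\tau$}. Then $t\ge1$.

Squares are half-open with sides parallel to the axes; $c_Q$ and $\ell(Q)$ are the centre and side length of $Q$. A \emph{grid} is a partition of $\C$ into the squares $Q+\ell(Q)(j+ik)$, $j,k\in\Z$. The Hilbert--Schmidt norm is $\|\cdot\|_\HS$, and $s_j(A)$ is the distance from a bounded operator $A$ to the operators of rank less than $j$.

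\subsection*{Hilbert--Schmidt bounds}
We place $\mu$ and $\nu$ on two disjoint copies of $\Omega$, with indicators $1_\mu$ and $1_\nu$, and put $\lambda=\mu+\nu$. A function on $\Omega$ is regarded as a function on both copies. Let
$$
w(z)=(1+|z|^2)^{-1/2},\qquad\chi(x,y)=|x-y|w(x)w(y).
$$
Then $\chi$ is the chordal distance on a sphere of diameter one, and
\begin{equation}\label{chordal}
\min(1,|x-y|)\lesssim\chi(x,y)\qquad\text{if }|x|\le1\text{ or }|y|\le1.
\end{equation}
For $j\in\Z$, let $\Hs_j$ consist of the polynomials of degree less than $n+j$ in case (P), and of the holomorphic $f$ with $w^jf\in L^2(\lambda)$ in case (B). Thus $\Hs_0=\Hs$. Let $P_j$ be the orthogonal projection of $L^2(\lambda)$ onto $w^j\Hs_j$, and write $P=P_0$. Our assumptions and the spaces $\Hs_j$ do not depend on the origin or the unit of length. The estimates below may therefore be translated and rescaled.

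\begin{lem}\label{sphere}
Let $j\in\Z$, and let $\varphi$ denote a function and the corresponding multiplication operator.
\begin{enumerate}
\item If $|\varphi(x)-\varphi(y)|\le\chi(x,y)$ for all $x,y$, then $\|[\varphi,P_j]\|_\HS\le1$.
\item If $|\varphi|\le1_{\{|z|\le1\}}$, then $\|\varphi(P_{j+1}-P_j)\|_\HS\lesssim1$.
\end{enumerate}
\end{lem}

\begin{proof}
Consider first case (P). We use nothing about $\lambda$ except $\Hs\subset L^2(\lambda)$. Put
$$
\Phi=wP_jw+(zw)P_j(\bar zw).
$$
Since $w^2+|zw|^2=1$, we have $0\le\Phi\le\Id$ and $\Tr\Phi=\Tr P_j$. The range of $\Phi$ lies in $w^{j+1}\Hs_{j+1}$, whose dimension is at most $\Tr P_j+1$. Hence
\begin{equation}\label{trace one}
P_{j+1}-\Phi\ge0,\qquad\Tr(P_{j+1}-\Phi)\le1.
\end{equation}
The kernel of $\Phi$ is $P_j(x,y)\kappa(x,y)$, where $\kappa(x,y)=(1+x\bar y)w(x)w(y)$ satisfies $1-|\kappa|^2=\chi^2$. Therefore
$$
\iint|P_j(x,y)|^2\chi(x,y)^2\ud\lambda\ud\lambda=\Tr\Phi-\Tr\Phi^2=\Tr\big(\Phi(P_{j+1}-\Phi)\big)\le1.
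$$
This gives (1). Since $\kappa(x,y)$ is the inner product of the values at $x$ and $y$ of the Lipschitz unit vector $(w,zw)$, we have $|1-\kappa(x,y)|\lesssim\min(1,|x-y|)$. For $\varphi$ as in (2), the last display and \eqref{chordal} now give $\|\varphi(\Phi-P_j)\|_\HS\lesssim1$. Together with \eqref{trace one}, this proves (2).

Case (B) follows by approximation, because both bounds survive strong limits of the projections. Exhaust $\Omega$ by compact sets $\Omega_i\subset\operatorname{int}\Omega_{i+1}$, and fix $i$. By Runge's theorem there are polynomials $D_N$ without zeros in $\Omega_i$, and integers $n_N$, with the following property. For each $j$, the spaces $\{p/D_N\colon\deg p<n_N+j\}$ increase with $N$, and their union is uniformly dense on $\Omega_i$ in the functions holomorphic near $\Omega_i$. We apply case (P) to the measure $1_{\Omega_i}|D_N|^{-2}\lambda$ and let $N\to\infty$. This proves (1) and (2) for the projections onto the closures $H_j^i$, in $L^2(1_{\Omega_i}\lambda)$, of the functions $w^jf$ with $f$ holomorphic near $\Omega_i$. Adding the summand $L^2(1_{\Omega\setminus\Omega_i}\lambda)$ to every $H^i_j$ does not change the operators in (1) and (2). The enlarged spaces decrease as $i\to\infty$. Their intersection is $w^j\Hs_j$, since convergence of holomorphic functions in $L^2(1_{\Omega_i}\mu)$ implies locally uniform convergence in $\operatorname{int}\Omega_i$.
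\end{proof}

Since $\N=1$, every $f\in\Hs$ satisfies $\|f\|^2_{L^2(\nu)}\le\frac12\|f\|^2_{L^2(\lambda)}$. Thus $\|P1_\nu\|\le2^{-1/2}$, and
$$
Z:=(\Id-P1_\nu)^{-1}\quad\text{satisfies}\quad\|Z\|\le4.
$$
For $\rho>0$ we define
$$
G_\rho(y)=\int|K(x,y)|^2\min\Big(1,\frac{|x-y|}{\rho}\Big)^2\ud\lambda(x).
$$

\begin{lem}\label{local HS}
If $R$ is a square with $\ell(R)\ge\rho$, then
$$
\int_RG_\rho\ud\nu\lesssim\min\big(t,(\ell(R)/\rho)^2\big).
$$
\end{lem}

\begin{proof}
The first bound follows from $G_\rho(y)\le2K(y,y)$. For the second, by covering and rescaling, we may assume that $\rho=1$ and that $R$ is the unit square centred at $0$.

Let $g\in L^2(\lambda)$ and $f=\int K_yg(y)\ud\nu(y)\in\Hs$. Then $\la f,h\ra_\mu=\la g,h\ra_\nu$ for all $h\in\Hs$. This says that $f=P1_\nu(f+g)$, or $f=(Z-\Id)g$. So $Z-\Id$ has the kernel $K(x,y)1_\nu(y)$. We apply the identity $[\varphi,Z]=Z[\varphi,P]1_\nu Z$ and Lemma \ref{sphere} to the three coordinate functions of the sphere, and obtain
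$$
\iint|K(x,y)|^2\chi(x,y)^2\ud\lambda(x)\ud\nu(y)\lesssim1.
$$
It remains to use \eqref{chordal}.
\end{proof}

\subsection*{Approximation of distant kernels}
Let $\V$ be the linear space of pairs $\xi=(v,v')$ such that
$$
v\in\Hs_4,\qquad w^4v'\in L^2(\lambda),\qquad\int v'\bar h\ud\lambda=0\quad\text{for all }h\in\Hs_{-4}.
$$
To such a pair we attach the function $u=v'-1_\mu v$. The next lemma says that where $u$ is small, $v$ depends compactly on $\xi$. It plays the role that the Caccioppoli inequality has in the low-rank approximation of Green functions by Bebendorf and Hackbusch \cite{BH}. In this lemma and the next, unmarked norms of functions are those of $L^2(\lambda)$.

\begin{lem}\label{Caccioppoli}
There is an operator $Y\colon L^2(\lambda)\oplus L^2(\lambda)\to L^2(\lambda)$ with $\|Y\|_\HS\lesssim1$ such that, for all $\xi\in\V$,
$$
\|1_{\{|z|\le1/2\}}v\|\lesssim\|Y(w^4v,w^4v')\|+\|1_{\{|z|\le1\}}u\|.
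$$
\end{lem}

\begin{proof}
Fix a Lipschitz function with $1_{\{|z|\le1/2\}}\le\varphi\le1_{\{|z|\le1\}}$. Put $a=w^4v$ and $b=w^4v'$. Then $P_4a=a$ and $P_{-4}b=0$, so that $\varphi a=Y(a,b)+P\varphi(a-b)$ with
$$
Y(a,b):=\varphi(P_4-P)a+\varphi(P-P_{-4})b+[\varphi,P](a-b).
$$
Lemma \ref{sphere} and \eqref{chordal} give $\|Y\|_\HS\lesssim1$. Since $a-b=1_\nu a-w^4u$, we get $\varphi a=Z\big(Y(a,b)-P\varphi w^4u\big)$, and the claim follows.
\end{proof}

The constant $r$ of Theorem \ref{thm:main} is fixed in the following lemma.

\begin{lem}\label{rank r}
There is an absolute constant $r$ with the following property. For every square $Q$ and every $\rho\ge\ell(Q)$ there is a subspace $E\subset L^2(1_Q\nu)$ with $\dim E\le r$ such that, for all $y\in\Omega$ with $|y-c_Q|\ge\rho$,
$$
\dist(1_QK_y,E)^2\lesssim\Psi_{Q,\rho}(y),
$$
where
$$
\Psi_{Q,\rho}(y):=\Big(\frac{\ell(Q)}{\rho}\Big)^3\int|K(x,y)|^2\,\frac{\min\big(1,|x-y|/|y-c_Q|\big)^2}{(1+|x-c_Q|/\rho)^{4}}\ud\lambda(x).
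$$
\end{lem}

\begin{proof}
We may assume that $c_Q=0$ and $\rho=1$. Let $\delta\in(0,\frac12)$ be a constant to be chosen. For $0<\theta\le1$ put $w_\theta(z)=w(z/\theta)$ and
$$
\|\xi\|_\theta^2=\|w_\theta^4v\|^2+\|w_\theta^4v'\|^2+\delta^{-4}\theta^4\big\||z|^{-2}w^2u\big\|^2,
$$
with the convention $0/0=0$. These are equivalent Hilbert norms on the subspace of $\V$ where they are finite.

We compare $\|\xi\|_{\delta\theta}$ with $\|\xi\|_\theta$. The last term of the squared norm gains the factor $\delta^4$. For $|z|>\theta/2$ we have $w_{\delta\theta}\le\sqrt5\,\delta w_\theta$. For $|z|\le\theta/2$ we use $|v'|\le|v|+|u|$, Lemma \ref{Caccioppoli} at the scale $\theta$, and the bound $\|1_{\{|z|\le\theta\}}u\|\le2\delta^2\|\xi\|_\theta$. Altogether,
$$
\|\xi\|_{\delta\theta}\le C_0\big(\delta^2\|\xi\|_\theta+\|Y_\theta\xi\|\big),
$$
where $Y_\theta$ has Hilbert--Schmidt norm at most $1$ with respect to $\|\cdot\|_\theta$, and $C_0$ is independent of $\delta$ and $\theta$. So the identity map from $\|\cdot\|_\theta$ to $\|\cdot\|_{\delta\theta}$ has $s_j\le C_0(\delta^2+j^{-1/2})$. Fix $\delta$ with $3C_0\delta^{1/2}\le1$, and let $r=\lceil\delta^{-4}\rceil$. Then
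$$
(s_1\cdots s_r)^{1/r}\le\frac1r\sum_{j=1}^rs_j\le C_0(\delta^2+2r^{-1/2})\le\delta^{3/2}.
$$
The product $s_1\cdots s_r$ is the norm of the $r$th exterior power of the operator, and is therefore submultiplicative (Horn's inequality \cite{Horn}). It follows that the identity map from $\|\cdot\|_1$ to $\|\cdot\|_{\delta^k}$ has $s_r\le\delta^{3k/2}$ for all $k\ge0$. Choose $k$ with $\delta^{k+1}<\ell(Q)\le\delta^k$. As $w_{\delta^k}\gtrsim1$ on $Q$, there is $E\subset L^2(1_Q\nu)$ with $\dim E\le r$ and
\begin{equation}\label{pairs}
\dist(1_Qv,E)\lesssim\ell(Q)^{3/2}\|\xi\|_1\qquad\text{for all }\xi.
\end{equation}

Now let $|y|\ge1$. Put $q(z)=1-z^2/y^2$ and
$$
v=qK_y,\qquad v'=1_\mu\bar qK_y,\qquad\text{so that}\quad u=1_\mu(\bar q-q)K_y.
$$
If $h\in\Hs_{-4}$, then $qh\in\Hs$, and so $\int v'\bar h\ud\lambda=\overline{q(y)h(y)}=0$. Thus $\xi=(v,v')\in\V$. With $\psi(z)=\min(1,|z-y|/|y|)$ we have
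$$
|q|\lesssim\psi w^{-2},\qquad|\bar q-q|\lesssim\psi|z|^2.
$$
Both bounds are clear where $\psi\ge\frac12$. Elsewhere they follow from $|z|\ge\frac12$ and $|q|\le\frac52\psi$. Hence $\|\xi\|_1\lesssim\|\psi w^2K_y\|$. On $Q$ we have $|v-K_y|\le\ell(Q)^2|K_y|$ and $\psi w^2\gtrsim1$. Therefore \eqref{pairs} gives $\dist(1_QK_y,E)\lesssim\ell(Q)^{3/2}\|\psi w^2K_y\|$, as required.
\end{proof}

We need to replace $E$ by a \emph{test space} on $Q$, that is, by the span of at most $r$ functions $1_QK_a$. This is done with the volume sampling lemma of Deshpande, Rademacher, Vempala and Wang \cite{DRVW}, whose proof we recall.

\begin{lem}\label{volume}
Let $y\mapsto k_y$ take values in a separable Hilbert space, with $\int\|k_y\|^2\ud\eta(y)<\infty$. There is a space $E'$ spanned by at most $r$ of the vectors $k_y$ such that, whenever $\dim E\le r$,
$$
\int\dist(k_y,E')^2\ud\eta(y)\le(r+1)\int\dist(k_y,E)^2\ud\eta(y).
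$$
\end{lem}

\begin{proof}
Let $\alpha_1\ge\alpha_2\ge\cdots$ be the eigenvalues of $\int\la\cdot,k_y\ra k_y\ud\eta(y)$, and let $e_j$ be their $j$th elementary symmetric function. The integral on the right is at least $\sum_{j>r}\alpha_j$. Replacing $r$ by the rank if that is smaller, we may assume that $e_r>0$. The Gram determinant $g(y_1,\dots,y_j)$ of $k_{y_1},\dots,k_{y_j}$ has integral $j!\,e_j$. With $E'=\operatorname{span}(k_{y_1},\dots,k_{y_r})$ we have
$$
g(y_1,\dots,y_r,y)=g(y_1,\dots,y_r)\dist(k_y,E')^2.
$$
Thus the average of the left side, with the weight $g(y_1,\dots,y_r)$, is $(r+1)e_{r+1}/e_r$. This is at most $(r+1)\sum_{j>r}\alpha_j$.
\end{proof}

\subsection*{Truncations}
For $k\in\Z$ define an operator on $L^2(\nu)$ by
$$
M_k=4^k\int_\C1_{Q_\zeta}T1_{Q_\zeta}\ud A(\zeta),\qquad Q_\zeta=\zeta+[0,2^{-k})^2,
$$
where $\mathrm dA$ is area. Its kernel is $K(x,y)\Lambda_k(x,y)$, where, in real coordinates,
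$$
\Lambda_k(x,y)=(1-2^k|x_1-y_1|)_+(1-2^k|x_2-y_2|)_+.
$$
Clearly $0\le M_k\le\Id$. Since $Q_\zeta\cap Q$ is a rectangle, \eqref{testing} gives
\begin{equation}\label{M test}
\la M_ke,e\ra\le\tau\|e\|^2\qquad\text{if $e$ belongs to a test space on a square $Q$.}
\end{equation}
If $\D$ is a grid of side $2^{-j}$, then $Q_\zeta$ meets at most $(2+2^{j-k})^2$ of its squares. By the Cauchy--Schwarz inequality for the form of $T$,
\begin{equation}\label{overlap}
M_k\le(2+2^{j-k})^2\sum_{Q\in\D}1_QM_k1_Q.
\end{equation}

The next proposition is the only result about $K$ from this section that is needed later, apart from these elementary facts.

\begin{prop}\label{smooth}
Let $B\ge1$ and $1\le L\le2^B$ be integers. Let $k$ and $a_i\le b_i\le k-10B$, $i=1,\dots,L$, be integers. Suppose that either $t\le2^B$, or $b_i-a_i\le2B$ for all $i$. Then one can attach a test space $E_Q$ to every square $Q$ of side $2^{-k}$ so that the following holds. For every grid $\D$ of such squares, the orthogonal projection $\Pi$ of $L^2(\nu)$ onto $\bigoplus_{Q\in\D}E_Q$ satisfies
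$$
\|(\Id-\Pi)(M_{a_i}-M_{b_i})\|\lesssim2^{-B},\qquad i=1,\dots,L.
$$
\end{prop}

\begin{proof}
Put $\eps=2^{-B}$, $\ell_i=2^{-a_i}$, $\rho_i=\eps2^{-b_i}$ and $\rho=\eps^{-9}2^{-k}\le\rho_i$. Under either hypothesis, Lemma \ref{local HS} gives
\begin{equation}\label{G bound}
\int_RG_{\rho_i}\ud\nu\lesssim\eps^{-6}\qquad\text{if }\ell(R)\le10\ell_i.
\end{equation}
For a square $Q$ of side $2^{-k}$, let
$$
X_{i,Q}=\{y\colon\rho_i\le|y-c_Q|\le2\ell_i\},\qquad\gamma_{i,Q}=\int_{X_{i,Q}}\Psi_{Q,\rho}\ud\nu.
$$
If $\gamma_{i,Q}=0$, then $1_QK_y=0$ for $\nu$-almost every $y\in X_{i,Q}$. Summing over the other indices, put $\eta=\sum_i\gamma_{i,Q}^{-1}1_{X_{i,Q}}\nu$. Lemmas \ref{rank r} and \ref{volume} give a test space $E_Q$ with $\int\dist(1_QK_y,E_Q)^2\ud\eta(y)\lesssim L$.

Now fix $\D$ and $i$, and let $R$ be a square of side $\ell_i$ made up of squares of $\D$. Since $\sum_{Q\in\D}(1+|x-c_Q|/\rho)^{-4}\lesssim\eps^{-18}$, we obtain
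\begin{equation}\label{selected}
\begin{split}
\sum_{Q\subset R}\int_{X_{i,Q}}\dist(1_QK_y,E_Q)^2\ud\nu(y)&\lesssim L\sum_{Q\subset R}\gamma_{i,Q}\\
&\lesssim L\eps^{27-18}\int_{6R}G_{\rho_i}\ud\nu\lesssim\eps^2.
\end{split}
\end{equation}

We use the following observation three times. If the kernel of an operator $A$ vanishes for $|x-y|>3\ell$, then $\|A\|\lesssim\sup_R\|1_RA\|_\HS$, where $R$ runs through a grid of side $\ell$.

The function $\Theta=\Lambda_{a_i}-\Lambda_{b_i}$ is bounded by $1$ and has Lipschitz constant $\lesssim2^{b_i}$. It vanishes for $x=y$ and for $|x-y|\ge\sqrt2\,\ell_i$. For $x\in Q\in\D$, write $\Theta(x,y)$ as
$$
\Theta(c_Q,y)1_{X_{i,Q}}(y)+\Theta(x,y)1_{\{|y-c_Q|<\rho_i\}}+\big(\Theta(x,y)-\Theta(c_Q,y)\big)1_{\{|y-c_Q|\ge\rho_i\}}.
$$
Let $M_{a_i}-M_{b_i}=S_1+S_2+S_3$ be the corresponding splitting. By \eqref{selected}, $\|(\Id-\Pi)S_1\|\lesssim\eps$. The second multiplier vanishes for $|x-y|>2\rho_i$ and is $\lesssim\eps\min(1,|x-y|/\rho_i)$ in modulus. So $\|S_2\|\lesssim\eps$ by Lemma \ref{local HS}. The third multiplier is $\lesssim2^{b_i-k}\le\eps^{10}$ in modulus, and it vanishes unless $\rho_i/2\le|x-y|\le3\ell_i$. So $\|S_3\|\lesssim\eps^{10-3}$ by \eqref{G bound}.
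\end{proof}

\section{An embedding theorem}\label{embedding}

The test spaces of different generations need not be nested, so the projections onto them do not form a martingale. We shall use instead an increasing sequence of positive contractions that have approximately rank $r$ on each square. This section gives the Carleson embedding theorem for such a sequence. The proof adapts the argument of Culiuc and Treil \cite{CT} for matrix weights, which uses a Bellman function with a parameter.

Let $\D_0,\dots,\D_L$, $L\ge1$, be grids, each refining the previous one. An operator on $L^2(\nu)$ is \emph{$j$-local} if it commutes with $1_Q$ for all $Q\in\D_j$. It is then $i$-local for all $i\le j$.

\begin{prop}\label{embedding theorem}
For $0\le j\le L$, let $W_j$ and $A_j$ be bounded, non-negative, $j$-local operators, with $W_0\ge\dots\ge W_L\ge\Id$. Put
$$
C_j=W_j^{-1},\qquad N_j=C_j^{1/2}\Big(\sum_{i\ge j}A_i\Big)C_j^{1/2}.
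$$
Suppose that $N_j\le\Id$ and $s_{r+1}(1_QN_j)\le1/L$ for all $j$ and all $Q\in\D_j$. Then
$$
\sum_{j=0}^L\la A_jC_jf,C_jf\ra\lesssim_r\|f\|^2,\qquad f\in L^2(\nu).
$$
\end{prop}

\begin{proof}
For $\beta\ge0$ put $X_j(\beta)=W_j+\beta\sum_{i\ge j}A_i$, and $X_{L+1}(\beta)=\Id$. Positive invertible operators satisfy
$$
b^{-1}-a^{-1}=a^{-1}(a-b)a^{-1}+a^{-1}(a-b)b^{-1}(a-b)a^{-1}.
$$
Since $X_j-X_{j+1}\ge\beta A_j$, it follows that $X_{j+1}^{-1}-X_j^{-1}\ge\beta X_j^{-1}A_jX_j^{-1}$. Summation gives
\begin{equation}\label{Bellman}
\beta\sum_{j=0}^L\|A_j^{1/2}X_j(\beta)^{-1}f\|^2\le\|f\|^2.
\end{equation}

We extrapolate this bound to $\beta=0$, one square at a time. Fix $j$ and $Q\in\D_j$, and restrict all operators to $L^2(1_Q\nu)$. Let
$$
h(\beta)=A_j^{1/2}X_j(\beta)^{-1}1_Qf=A_j^{1/2}C_j^{1/2}(\Id+\beta N_j)^{-1}C_j^{1/2}1_Qf.
$$
The spectral part $N'$ of $N_j$ in $(1/L,1]$ has rank at most $r$. Define $\tilde h$ by the last formula, with $N'$ in place of $N_j$. The operators $A_j^{1/2}C_j^{1/2}$ and $C_j^{1/2}$ are contractions, so
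$$
\|h(\beta)-\tilde h(\beta)\|\le\beta L^{-1}\|1_Qf\|.
$$
The function $\det(\Id+\beta N')\,\tilde h(\beta)$ is a polynomial of degree at most $r$, and so its difference of order $r+1$ vanishes. Thus
$$
h(0)=\sum_{\beta=1}^{r+1}(-1)^{\beta+1}\binom{r+1}{\beta}\det(\Id+\beta N')\,\tilde h(\beta).
$$
The determinants are at most $(r+2)^r$, and hence
$$
\|h(0)\|^2\lesssim_r\sum_{\beta=1}^{r+1}\|h(\beta)\|^2+L^{-2}\|1_Qf\|^2.
$$
We sum over $Q$ and $j$ and apply \eqref{Bellman}.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{proof}

We keep the normalisation $\N=1$, $\T^2\le\tau\le1$. All norms and inner products now refer to $L^2(\nu)$. The main step is the following reduction. It matters that the maximum appears with the coefficient one, because the estimate will be iterated.

\begin{prop}\label{reduction}
Let $B,L,m\ge1$ be integers with $2^{-B}L^5\le\tau$. Let $k_0<\dots<k_L$ be integers whose consecutive gaps are at least $B$. Suppose that either $t\le2^B$, or all the gaps are at most $2B$. Then, with an absolute constant $C_*$,
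$$
\|M_{k_0}-M_{k_L}\|\le\max_{0\le b-a\le m+10}\|M_{k_a}-M_{k_b}\|+C_*\Big(\sqrt\tau+\frac1m\Big).
$$
\end{prop}

\begin{proof}
Write $\eps=2^{-B}$, $M^j=M_{k_j}$ and $S=M^0-M^L$. The operator $S$ is self-adjoint and $\|S\|\le1$. We fix a unit vector $f$ and estimate $\la Sf,f\ra$.

Fix a grid $\D_L$ of side $2^{-k_L}$. For $j=L,\dots,1$ in turn, choose $\D_{j-1}$ uniformly at random among the finitely many grids of side $2^{-k_{j-1}}$ that are refined by $\D_j$. For $j\le10$, put $E_Q=\{0\}$ when $\ell(Q)=2^{-k_j}$. For $j>10$, take the test spaces given by Proposition \ref{smooth} for $k=k_j$ and the pairs $(k_{i-1},k_i)$, $1\le i\le j-10$. Let $\Pi_j$ be the projection onto $\bigoplus_{Q\in\D_j}E_Q$. It depends only on $\D_j$, and
$$
\|(\Id-\Pi_j)(M^0-M^b)\|\lesssim L\eps,\qquad0\le b\le j-10.
$$
For $0\le j\le L$ define the $j$-local operators
$$
W_j=\Id+\eps^{-1}\sum_{i=j}^L(\Id-\Pi_i),\qquad C_j=W_j^{-1}.
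$$
Put also $C_{-1}=0$, $C_{L+1}=\Id$, and $d_j=C_j-C_{j-1}$ for $0\le j\le L+1$. Then $d_j\ge0$ and $\sum_jd_j=\Id$, so that $\sum_j\|d_jf\|^2\le\sum_j\la d_jf,f\ra=1$.

These operators have two useful properties. First, $\Id-C_j\le W_j-\Id$, and therefore
\begin{equation}\label{coarse}
\|(\Id-C_j)^{1/2}(M^0-M^b)\|^2\lesssim L^3\eps\le\tau L^{-2},\qquad0\le b\le j-10.
\end{equation}
Second, if $e$ is supported in one square of $\D_j$, then \eqref{M test} and $\eps\le\tau$ give, for every $k$,
\begin{equation}\label{soft test}
\la M_ke,e\ra\le2\tau\|\Pi_je\|^2+2\|(\Id-\Pi_j)e\|^2\le2\tau\la W_je,e\ra.
\end{equation}

Divide $\Z$ into intervals of $m$ consecutive integers, with a uniformly random offset that is independent of the grids. Their non-empty intersections $J$ with $\{0,\dots,L+1\}$ will be called \emph{windows}. Put $d_J=\sum_{j\in J}d_j$. Let $a(i)$ be the first element of the window containing $i$, and let $\pi(i)=\min(a(i)-1,i-12)$. Expanding both copies of $f$ as $\sum_jd_jf$, we get
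$$
\la Sf,f\ra=I+2\operatorname{Re}II+2\operatorname{Re}III,
$$
where
\begin{gather*}
I=\sum_J\la Sd_Jf,d_Jf\ra,\qquad II=\sum_i\sum_{\pi(i)<j<a(i)}\la Sd_jf,d_if\ra,\\
III=\sum_{i\colon\pi(i)\ge0}\la SC_{\pi(i)}f,d_if\ra.
\end{gather*}
It suffices to bound the expectations of $|I|$, $|II|$ and $|III|$.

\subsection*{Estimate for $I$}
Let $J=\{a,\dots,b\}$ be a window. With $a'=\max(a-11,0)$ and $b'=\min(b,L)$, write
$$
S=(M^0-M^{a'})+(M^{a'}-M^{b'})+(M^{b'}-M^L).
$$
The first part vanishes if $a'=0$. Otherwise we use $d_J\le\Id-C_{a-1}$ and \eqref{coarse}. This part contributes $\lesssim\sqrt\tau/L$ for each of the at most $L+2$ windows.

For the middle part, we have $0\le b'-a'\le m+10$ and $\sum_J\|d_Jf\|^2\le1$. Its total contribution is thus at most the maximum in the statement.

The last part vanishes if $b\ge L$. Otherwise \eqref{overlap} and \eqref{soft test} show that $M^b$ and $M^L$ are at most $18\tau W_b$. From $d_J\le W_b^{-1}$ we get $d_J^{1/2}W_bd_J^{1/2}\le\Id$, and hence $d_JW_bd_J\le d_J$. The total contribution of this part is therefore $\lesssim\tau\sum_J\la d_Jf,f\ra=\tau$.

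\subsection*{Estimate for $II$}
A pair $(i,j)$ occurs in $II$ only if $0<i-j\le11$ and the two indices lie in different windows. For a given pair this has probability at most $11/m$. The operators $d_i$ do not depend on the offset, so
$$
\E|II|\le\frac{11}m\,\E\sum_{0<i-j\le11}\|d_jf\|\|d_if\|\lesssim\frac1m.
$$

\subsection*{Estimate for $III$}
Here $12\le i\le L+1$. Put $U_i=M^{i-11}-M^L$. Since $d_i\le\Id-C_{i-1}$, the bound \eqref{coarse} gives
\begin{equation}\label{S-U}
\|d_i^{1/2}(S-U_i)\|\lesssim\sqrt\tau/L.
\end{equation}
Let $\Gamma_i$ be the union of those squares of $\D_{i-11}$ that do not touch the boundary of the square of $\D_{i-12}$ containing them. The kernel of $U_i$ vanishes unless both coordinates of $x-y$ are less than $2^{-k_{i-11}}$ in modulus. Hence $1_{\Gamma_i}U_i$ is $(i-12)$-local. The operator $d_i$ is $(i-1)$-local, so it commutes with $1_{\Gamma_i}$.

Conditionally on $\D_{i-11},\dots,\D_L$, the function $d_if$ is fixed, and every point lies outside $\Gamma_i$ with probability at most $4\eps$. Thus $\E\|(1-1_{\Gamma_i})d_if\|\le2\sqrt\eps\le2\sqrt\tau/L$. With \eqref{S-U} and the Cauchy--Schwarz inequality, this yields
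\begin{equation}\label{para}
\begin{split}
\E|III|&\lesssim\sqrt\tau+\E\Big|\sum_{\pi(i)\ge0}\la1_{\Gamma_i}U_iC_{\pi(i)}f,d_if\ra\Big|\\
&\le\sqrt\tau+\E\Big(\sum_{j=0}^L\la A_jC_jf,C_jf\ra\Big)^{1/2},
\end{split}
\end{equation}
where
$$
A_j=\sum_{i\colon\pi(i)=j}(1_{\Gamma_i}U_i)^*d_i(1_{\Gamma_i}U_i).
$$
These operators are non-negative, and they are $j$-local because $\pi(i)\le i-12$.

We check the hypotheses of Proposition \ref{embedding theorem}. Let $e$ be supported in one square of $\D_j$. By \eqref{S-U}, $\sum_id_i=\Id$ and \eqref{soft test},
\begin{align*}
\sum_{j'\ge j}\la A_{j'}e,e\ra&\le\sum_{\pi(i)\ge j}\|d_i^{1/2}U_ie\|^2\lesssim\|Se\|^2+\tau\|e\|^2\\
&\lesssim\la M^0e,e\ra+\la M^Le,e\ra+\tau\|e\|^2\lesssim\tau\la W_je,e\ra.
\end{align*}
By locality, $\sum_{j'\ge j}A_{j'}\le c\tau W_j$ with an absolute $c\ge1$. So the operators $N_j$ formed from $A_j/(c\tau)$ satisfy $N_j\le\Id$. Moreover $\sum_jA_j\le L\,\Id$, and
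$$
C_j\le\big(\Id+\eps^{-1}(\Id-\Pi_j)\big)^{-1}\le\Pi_j+\eps\,\Id.
$$
Hence $N_j\le L\tau^{-1}(\Pi_j+\eps\,\Id)$, and $s_{r+1}(1_QN_j)\le L\eps/\tau\le1/L$ for $Q\in\D_j$. Proposition \ref{embedding theorem} and \eqref{para} give $\E|III|\lesssim\sqrt\tau$. This completes the proof.
\end{proof}

For real $N\ge1$, let
$$
\Delta(N)=\sup\big\{\|M_a-M_b\|\colon a,b\in\Z,\ 0\le b-a\le N\big\}.
$$

\begin{lem}\label{iteration}
If $\tau$ is smaller than an absolute constant, then
$$
\Delta(N)\lesssim\sqrt\tau\log^*N+\tau^{1/50},\qquad N\ge1.
$$
\end{lem}

\begin{proof}
We begin with a single scale. Choose an integer $B\ge1$ with $2^{-B}$ comparable to $\tau^{1/22}$. Apply Proposition \ref{smooth} to the one pair $(a,a+1)$, with $k=a+1+10B$ and any grid. For $j\in\{a,a+1\}$, the bounds \eqref{M test} and \eqref{overlap} give $\|\Pi M_j\|^2\le\|\Pi M_j\Pi\|\lesssim2^{20B}\tau$. Hence $\|M_a-M_{a+1}\|\lesssim2^{-B}+2^{10B}\sqrt\tau\lesssim\tau^{1/22}$, and
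\begin{equation}\label{base}
\Delta(N)\lesssim N\tau^{1/22}.
\end{equation}

Next let $N\ge1$ and $B=\lceil\log_2(N^5/\tau)\rceil$. An integer interval of length between $B$ and $N$ can be divided into at most $N$ gaps with lengths in $[B,2B]$. Thus Proposition \ref{reduction} shows that, for every $m\ge1$,
\begin{equation}\label{recursion}
\Delta(N)\le\Delta\big(2(m+10)\lceil\log_2(N^5/\tau)\rceil\big)+C_*(\sqrt\tau+1/m).
\end{equation}
Take $m=\lceil\tau^{-1/2}\rceil$ and $N=x/\tau$ with $x>2$. For small $\tau$, the argument of $\Delta$ on the right is at most $\tau^{-1}\log_2x$, so
$$
\Delta(x/\tau)\le\Delta(\tau^{-1}\log_2x)+2C_*\sqrt\tau.
$$
By iteration, $\Delta(N)\le\Delta(N/\tau)\le\Delta(2/\tau)+2C_*\sqrt\tau\log^*N$ for all $N\ge1$. Finally, \eqref{recursion} with $m=\lceil\tau^{-1/50}\rceil$, followed by \eqref{base}, gives
$$
\Delta(2/\tau)\lesssim\tau^{1/22-1/50}\log(1/\tau)+\tau^{1/50}\lesssim\tau^{1/50}.
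$$
This proves the lemma.
\end{proof}

The operator $T$ may involve infinitely many scales. The last step is to merge them into $\lesssim t$ groups.

\begin{proof}[Proof of Theorem \ref{thm:main}]
We show that $1\lesssim\sqrt\tau\log^*t$ whenever $\tau>0$ and $\T^2\le\tau\le\tau_0$, where $\tau_0\le\frac14$ is a small absolute constant. This suffices, since there is nothing to prove if $\T^2>\tau_0$.

In the Hilbert--Schmidt norm, $M_k$ tends to $T$ as $k\to-\infty$, and to multiplication by $K(x,x)\nu(\{x\})$ as $k\to\infty$. The latter function is at most $\tau$, by \eqref{testing} with $R=\{x\}$ and $F=K_x$. As $\|T\|=1$, there are integers $a<b$ such that $\|M_a-M_k\|\ge\frac12$ for all $k\ge b$.

The function $h(k)=\iint|K|^2(1-\Lambda_k)\ud\nu\ud\nu$ is non-decreasing, and $0\le h\le\Tr T^2\le t$. For $k\le k'$ we have $0\le\Lambda_k-\Lambda_{k'}\le1$, and so
$$
\|M_k-M_{k'}\|^2\le\|M_k-M_{k'}\|_\HS^2\le h(k')-h(k).
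$$
Put
$$
m=\lceil8C_*\rceil,\quad\gamma=\frac1{8(m+10)},\quad L_0=2t\gamma^{-2}+1,\quad B=\lceil\log_2(L_0^5/\tau)\rceil.
$$
Then $t\le2^B$. Let $k_0=a$. As long as $k_i<b$, let $k_i'$ be the largest integer in $[k_i,b]$ with $h(k_i')-h(k_i)\le\gamma^2$, and set $k_{i+1}=\max(k_i',k_i+B)$. The process ends with some $k_L\ge b$. If $i+2\le L$, then $k_i'<b$ and $k_{i+2}>k_i'$, so that $h(k_{i+2})-h(k_i)>\gamma^2$. Hence $L\le L_0$. By construction,
$$
\|M_{k_i}-M_{k_{i+1}}\|\le\max\big(\gamma,\Delta(B)\big).
$$
Proposition \ref{reduction} now gives
$$
\tfrac12\le(m+10)\big(\gamma+\Delta(B)\big)+C_*\sqrt\tau+\tfrac18,
$$
that is, $1\lesssim\Delta(B)+\sqrt\tau$. Since $B\lesssim t/\tau$, we have $\log^*B\lesssim\log^*t+\log^*(1/\tau)$. By Lemma \ref{iteration},
$$
1\lesssim\sqrt\tau\log^*t+\sqrt\tau\log^*(1/\tau)+\tau^{1/50}.
$$
The last two terms are absorbed into the left side if $\tau_0$ is small enough.
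\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
We drop the normalisation, and put $j(z)=\log^*(t(z)/\T^2)$. The measure $1_{R_z}\nu$ has testing constant at most $\T$, because an intersection of rectangles is a rectangle. Its embedding constant $\N_z$ satisfies $\N_z\lesssim j(z)\T$. This is trivial if $\N_z\le\T$, and otherwise it follows from Theorem \ref{thm:main}. For each integer $j$, the set $\{z\colon j(z)\le j\}$ is an increasing union of squares $R_z$. Therefore
$$
\int_{\{j(z)\le j\}}|f|^2\ud\nu\lesssim j^2\T^2\|f\|_{L^2(\mu)}^2.
$$
Multiply by $j^{-4}$ and sum over $j\ge1$.
\end{proof}

\section{Open problems and discussion}\label{discussion}

The iterated logarithm has a single source. Suppose that the Cauchy kernel $(x-y)^{-1}$ is replaced on a square $Q$ by its Taylor polynomial in $x$. The relative error then decays like a power of $\ell(Q)/|y-c_Q|$, and such errors can be summed over all scales. In Lemma \ref{rank r}, by contrast, the space $E$ depends on $\rho$, and the gain $(\ell(Q)/\rho)^3$ does not improve as $y$ moves further away. To add up the errors of $L$ generations we must then separate the generations by about $\log L$ scales. The scales in between form a new problem of the same kind.

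\begin{q}
Is there an absolute $r$ for which $\N\lesssim\T$ holds for all $\mu$ and $\nu$?
\end{q}

We made no attempt to optimise $r$. Linear combinations of kernels enter because a test space may be spanned by nearly parallel functions. In that case, bounds for the individual functions say little about their span. We do not know whether Theorem \ref{thm:main} holds with $r=1$.

\subsection*{Other exponents}
The inequality \eqref{question} makes sense in $L^p$. When $\mu$ has $n$ atoms and both measures are on the real line, it is the two-weight $L^p$ inequality for the Hilbert transform, for which the quadratic testing conditions of \cite{HV} are necessary and sufficient \cite{LSSW}. For general $\mu$, our argument depends on orthogonal projections from Lemma \ref{sphere} onwards, and it gives no information for $p\ne2$. A natural substitute for $K_a$ is the extremal function in $L^p(\mu)$ for evaluation at $a$.

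\begin{q}
Let $1<p<\infty$. Is the $L^p$ version of \eqref{question}, for polynomials of degree less than $n$, determined up to a power of $\log^*n$ by quadratic testing conditions built from such extremal functions?
\end{q}

\end{document}
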